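# Curvature Gradients Leave at Most One Shear Mode Dark in Non-Axisymmetric Supersolids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Curvature gradients convert lattice shear into superflow in a supersolid, but the conversion has been computed only to first order on nearly spherical spheroids. We treat every smooth closed surface, with no expansion in the deformation. If the curvature is non-uniform and there is no axial symmetry, at most one mode is free of superflow. Triaxial ellipsoids and generic surfaces have no such mode, whereas certain convex shells with polyhedral symmetry have exactly one. On a generic surface, the ratio of superfluid to lattice velocity in every mode is at least a constant times the inverse cube of the frequency. This exponent is optimal, and for almost every material the mean-square ratio over shear modes is set by the mean-square curvature gradient.

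*Introduction.*—A supersolid is a crystal that is also phase coherent [1,2]. In flat space its two longitudinal sounds mix lattice compression with superflow, while its shear sound leaves the condensate at rest [3,4]. Atomic bubbles have been produced in microgravity [5], and simulations find supersolid order in shell traps [6]. This raises the question of how much of the flat-space separation survives on a closed surface.

De Oliveira Souza and Surówka [7] recently built the effective theory for this setting. They found that the gradient of the Gaussian curvature $K$ couples shear to compression, and hence to superflow. Working to first order in the deformation of a spheroid, they obtained strong hybrids at tuned level crossings, and they noted that axisymmetric shear stays uncoupled. A coupling in the equations need not act on every mode, however. Their analysis leaves open which modes drive superflow on a shell of general shape, and how strongly.

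Related questions have been studied in other fields. The same curvature gradient sources the pressure of a viscous surface flow [8]. Divergence-free elastic modes obstruct thermoelastic damping in bounded Euclidean domains [9], where decay rates are tied to conditions on rays [10]. Local axial symmetry of a surface can be tested by a criterion going back to Darboux [11], and the spectrum of an elliptic system is known to split into almost decoupled series [12]. Our arguments borrow from the last three of these ideas.

Here we answer both questions within the theory of Ref. [7], for arbitrary shape and topology. We classify the modes that carry no superflow, bound the superflow of the others from below, and derive its short-wavelength law. Complete proofs are in the Supplementary Material (SM).

*Effective theory.*—Let $\Sigma$ be a smooth, closed, connected, oriented surface. As in Ref. [7], the crystal is stress free in equilibrium and the coefficients are constant. The phase fluctuation $\theta$ and the tangential displacement $u$ obey

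$$
\begin{aligned}
&\chi\ddot\theta+g\dot\Theta-\kappa\Delta\theta=0,\\
&\rho_n\ddot u+g\nabla\dot\theta=(B+\mu_e)\nabla\Theta+\mu_eJ\nabla\zeta+2\mu_eKu .
\end{aligned}\tag{1}
$$

Here $\Theta=\nabla\cdot u$, $\zeta=\operatorname{curl}u$, and $J$ rotates vectors by $90^\circ$. The compressibility $\chi$, the normal and superfluid densities $\rho_n,\rho_s$, and the bulk and shear moduli $B,\mu_e$ are positive. With $M$ the particle mass and $\lambda$ the density–strain coupling, $\kappa=\rho_s/M^2$ and $g=2\lambda-\rho_n/M$. We assume $g\ne0$.

The shear speed is $c_T=\sqrt{\mu_e/\rho_n}$, and the longitudinal speeds $c_\pm$ are fixed by

$$
c_+^2+c_-^2=\frac{B+\mu_e+g^2/\chi}{\rho_n}+\frac{\kappa}{\chi},\qquad c_+^2c_-^2=\frac{(B+\mu_e)\kappa}{\rho_n\chi}.\tag{2}
$$

For a mode $\propto e^{-i\omega t}$ with $\omega>0$, we set $k=\omega/c_T$. Its ratio of root-mean-square superfluid and lattice velocities is

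$$
\mathcal R=\frac{\|\nabla\theta\|}{M\omega\|u\|},\tag{3}
$$

where $\|\cdot\|$ is the $L^2$ norm. We call a mode *dark* if $\mathcal R=0$.

*Dynamics on an arbitrary surface.*—Taking the divergence of the lattice equation and eliminating $\Theta$ gives

$$
\Big[\rho_n\chi(\omega^2+c_+^2\Delta)(\omega^2+c_-^2\Delta)+2\mu_eK(\chi\omega^2+\kappa\Delta)\Big]\theta=2i\omega g\mu_e\,u\cdot\nabla K .\tag{4}
$$

The phase is therefore driven by the change of curvature that a lattice site experiences when it is displaced. A mode is dark precisely when $\theta=0$ and

$$
\nabla\cdot u=0,\qquad J\nabla\zeta+(2K+k^2)u=0 .\tag{5}
$$

No material parameter appears here, so tuning the material through a crossing cannot brighten a dark mode. When $K$ is constant, all shear modes are dark. Otherwise Eq. (5) is overdetermined, since its divergence requires $u\cdot\nabla K=0$.

*Counting the dark modes.*—By a surface of revolution we mean one with an isometric action of the circle. We count linearly independent dark modes over all frequencies.

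**(I)** *Let $K$ be non-constant. On a surface of revolution there are infinitely many dark modes, and they are exactly the axisymmetric twists. On any other surface there is at most one.*

The reason is that a dark mode moves along the level curves of $K$. Two independent dark modes can share those curves only if the lattice speed is constant on each of them. The curves are then parallel, which gives a local rotational symmetry. The SM shows that this symmetry extends over all of $\Sigma$, including any regions of constant curvature.

*Ellipsoids, generic shells and exceptions.*—Both remaining counts occur. "Generic" will mean belonging to an open dense set of smooth metrics.

**(II)** *Triaxial ellipsoids and generic surfaces have no dark mode. There are also smooth convex surfaces, arbitrarily close to a sphere and with no continuous symmetry, that have exactly one.*

The first statement holds for any three distinct semi-axes. For the second, let $Y$ be the tetrahedral ($l=3$), octahedral ($l=4$) or icosahedral ($l=6$) invariant spherical harmonic. For every small $\varepsilon\neq0$ we construct a surface with that symmetry on which

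$$
K=1+\varepsilon\Psi,\qquad \Delta\Psi+(k^2+2)\Psi+\varepsilon\Psi^2=0\tag{6}
$$

hold exactly, with $\Psi=Y+O(\varepsilon)$ and $k^2=(l-1)(l+2)+O(\varepsilon)$. Then $u=J\nabla\Psi$ solves Eq. (5). The point group does not enforce this decoupling, because nearby surfaces with the same group have no dark mode.

Smoothness is essential in (I). On an ideal convex polyhedron, whose curvature sits at the vertices, all shear modes are dark again (SM).

*Strength of the superflow.*—Assume $c_T\neq c_\pm$ and define the material constant

$$
\mathcal A=\frac{2|g|\,c_T^2}{M\chi\,\big|(c_T^2-c_+^2)(c_T^2-c_-^2)\big|}.\tag{7}
$$

A shear ray with unit tangent $\xi$ is polarized along $J\xi$, so it samples the transverse gradient $\partial_\perp K=J\xi\cdot\nabla K$. The least favorable ray defines the geometric constant

$$
\mathcal G=\sup_{L>0}\ \min_{\text{geodesic arcs of length }L}\ \frac1L\int(\partial_\perp K)^2\,ds .\tag{8}
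$$

We call a mode a *shear mode* if the divergence-free part of $u$ carries more than half of its kinetic energy.

**(III)** *For every material with $c_T\ne c_\pm$, the modes satisfy*

$$
\liminf_{k\to\infty}k^3\mathcal R\ \ge\ \mathcal A\sqrt{\mathcal G}.\tag{9}
$$

*On a generic surface $\mathcal G>0$, and there is a constant $b>0$ such that $\mathcal R\ge b\,(1+k)^{-3}$ for all modes. On any given surface and for Lebesgue-almost every material, the shear modes obey*

$$
\mathcal R=\frac{\mathcal A}{k^3}\,\frac{\|u\cdot\nabla K\|}{\|u\|}+O(k^{-4}).\tag{10}
$$

*Their number below $k$ is $N(k)\sim|\Sigma|k^2/4\pi$, with $|\Sigma|$ the area, and*

$$
\lim_{k\to\infty}\frac1{N(k)}\sum_{\text{shear},\;k_j\le k}k_j^6\,\mathcal R_j^2=\frac{\mathcal A^2}{2|\Sigma|}\int_\Sigma|\nabla K|^2 .\tag{11}
$$

Equation (10) shows that the exponent 3 cannot be lowered. The proof also shows that, for almost every material, only finitely many modes are strong hybrids of shear and longitudinal motion. The superflow in Eq. (10) needs no crossing.

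A mirror line is a geodesic with $\partial_\perp K=0$, so $\mathcal G=0$ on ellipsoids. For them we claim (II), (10) and (11), but no uniform $k^{-3}$ lower bound.

*Experimental signatures.*—On a spheroid the axisymmetric twists are dark at every aspect ratio. By (II), making the three axes distinct gives all of them a superflow, and no tuning of the material is needed. For $\lambda\le0$ every mode with superflow also modulates the density. For $\lambda>0$ this can fail only at a discrete set of frequencies (SM).

The dysprosium estimates tabulated in Ref. [7] are $\rho_s=\rho_n$, $\kappa/\chi=24c_T^2$, $B=3\mu_e$ and $\lambda=0$. They give $\mathcal A=16/15$, so the conversion is essentially $|\partial_\perp K|/k^3$. All our statements concern the linear theory (1). The asymptotic laws apply to wavelengths that are short on the scale of the shape but long compared with the lattice spacing.

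*Conclusion.*—On a smooth closed surface, shear can escape the superfluid in only three ways: through uniform curvature, through axial symmetry, or through a single exceptional mode on a specially shaped shell. On a generic shell every mode drives superflow, and the optimal lower bound on its strength falls as the inverse cube of the frequency.

## References

[1] A. F. Andreev and I. M. Lifshitz, Sov. Phys. JETP **29**, 1107 (1969).

[2] A. Recati and S. Stringari, Nat. Rev. Phys. **5**, 735 (2023).

[3] D. T. Son, Phys. Rev. Lett. **94**, 175301 (2005).

[4] C.-D. Yoo and A. T. Dorsey, Phys. Rev. B **81**, 134518 (2010).

[5] R. A. Carollo *et al.*, Nature **606**, 281 (2022).

[6] M. Ciardi, F. Cinti, G. Pellicane and S. Prestipino, Phys. Rev. Lett. **132**, 026001 (2024); G. Costa, S. Prestipino, F. Cinti and M. Ciardi, arXiv:2610.29440.

[7] Y. de Oliveira Souza and P. Surówka, *Curvature Gradients Turn Shear into Superflow in Supersolids*, arXiv:2611.24354.

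[8] M. Samavaki and J. Tuomela, *Navier–Stokes equations on Riemannian manifolds*, arXiv:1812.09015.

[9] C. M. Dafermos, Arch. Ration. Mech. Anal. **29**, 241 (1968).

[10] G. Lebeau and E. Zuazua, Arch. Ration. Mech. Anal. **148**, 179 (1999).

[11] B. Kruglikov, *Invariant characterization of Liouville metrics and polynomial integrals*, arXiv:0709.0423, Sec. 3.

[12] M. Capoferri and D. Vassiliev, *Invariant subspaces of elliptic systems II: spectral theory*, arXiv:2103.14334.

[13] N. Aronszajn, J. Math. Pures Appl. **36**, 235 (1957).

[14] L. Nirenberg, Commun. Pure Appl. Math. **6**, 337 (1953).

[15] M. Zworski, *Semiclassical Analysis* (AMS, 2012), Chs. 5, 14 and 15.

---

# Supplementary Material

## I. Linear dynamics

### A. Self-adjoint form

Let $D$ be the Hodge Laplacian, so that $Du=-\nabla\Theta-J\nabla\zeta$ on vectors and $D=-\Delta$ on scalars. Let $P_L$ project onto gradients and set $P_T=1-P_L$. The range of $P_T$ includes the harmonic fields present at higher genus. The Weitzenböck formula $\nabla^2u=-Du+Ku$ turns the elastic force $B\nabla\Theta+\mu_e\nabla^2u+\mu_eKu$ of Ref. [7] into the one in Eq. (1).

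For a mode, define the gradient field $w=i\nabla\theta/(M\omega)$. Then $\mathcal R=\|w\|/\|u\|$, and the phase equation reads $\chi\dot\theta=(\rho_s/M)\nabla\cdot w-g\Theta$. We collect the fields into

$$
F=(F_T,F_L),\qquad F_T=\sqrt{\rho_n}\,P_Tu,\qquad F_L=(\sqrt{\rho_n}\,P_Lu,\ \sqrt{\rho_s}\,w).
$$

Eliminating $\theta$ gives $HF=EF$ with $E=\omega^2$ and

$$
H=H_0-W,\qquad H_0=\begin{pmatrix}c_T^2D&0\\0&CD\end{pmatrix},\qquad W=\begin{pmatrix}W_T&V^*\\V&W_L\end{pmatrix}.\tag{S1}
$$

The bounded operator $W$ multiplies $u$ by $2c_T^2K$ and annihilates $w$. The symmetric matrix $C$ has entries

$$
C_{11}=\frac{B+\mu_e+g^2/\chi}{\rho_n},\qquad C_{22}=\frac\kappa\chi,\qquad C_{12}=-\frac{g}{M\chi}\sqrt{\frac{\rho_s}{\rho_n}}\neq0,
$$

and its eigenvalues are $c_\pm^2$. The operator $H$ is self-adjoint with discrete spectrum.

### B. Dark modes and density

The phase equation for a mode is $(\chi\omega^2+\kappa\Delta)\theta=-i\omega g\Theta$. Integrating it shows that $\theta$ has zero mean. Hence $\nabla\theta=0$ implies $\theta=\Theta=0$, which gives Eq. (5).

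The density fluctuation is $\delta n=\chi\dot\theta+2\lambda\Theta$ [7]. If it vanishes, the phase equation becomes

$$
2\lambda\rho_s\Delta\theta+M\chi\rho_n\omega^2\theta=0 .
$$

The mode is then dark, unless $\lambda>0$ and $M\chi\rho_n\omega^2/(2\lambda\rho_s)$ is an eigenvalue of $-\Delta$.

## II. Counting the dark modes

This section proves (I). Throughout, $K$ is non-constant.

### A. Local structure

Equation (5) is real, so we take $u$ real. Locally $u=J\nabla\Psi$, and

$$
\zeta=\Delta\Psi,\qquad\nabla\zeta=-(2K+k^2)\nabla\Psi,\qquad u\cdot\nabla K=0 .\tag{S2}
$$

Both $K$ and $\zeta$ are therefore constant along streamlines. Moreover, $\nabla^2u+(K+k^2)u=0$. This elliptic system has scalar principal part, so a solution that vanishes on an open set vanishes everywhere [13]. We call this unique continuation.

Define $q=u\cdot\nabla|u|^2$.

*Annulus lemma.* Suppose that an annulus is foliated by closed streamlines, with $u\ne0$ and $q=0$. Then the streamlines are parallel, and in normal coordinates

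$$
ds^2=dr^2+f(r)^2d\phi^2,\qquad\Psi=\Psi(r).\tag{S3}
$$

To see this, note that $|\nabla\Psi|$ depends only on $\Psi$, so $r=\int d\Psi/|\nabla\Psi|$ is a distance function. In normal coordinates $\zeta=\Psi''+\Psi'\partial_r\ln f$, so $\partial_r\ln f$ depends only on $r$. Choosing $\phi$ proportional to arclength on one streamline gives Eq. (S3).

### B. Two dark modes

Let $u=u_1$ and $u_2$ be independent dark modes. We claim that

$$
q=0\quad\text{wherever}\quad\nabla K\neq0 .\tag{S4}
$$

Suppose that $q\ne0$ and $\nabla K\ne0$ on a small open set. Both modes are orthogonal to $\nabla K$, so there $\Psi_2=\eta(\Psi_1)$ for some function $\eta$, and

$$
\zeta_2=\eta''|u_1|^2+\eta'\zeta_1 .
$$

Differentiating along $u_1$ gives $\eta''q=0$. Thus $u_2=cu_1$ on this set for a constant $c$. Either $c=0$, or Eq. (5) forces equal frequencies. In both cases unique continuation gives $u_2=cu_1$ on all of $\Sigma$, a contradiction.

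### C. Propagation of the symmetry

The open set where $u\ne0$ and $\nabla K\ne0$ is nonempty, by unique continuation. By Sard's theorem it contains a point at which $K$ takes a regular value. The component $\gamma$ of the level set through that point is a simple closed curve. By Eq. (S4), $|u|$ is a nonzero constant on $\gamma$, and the lemma applies near it.

Let $\mathcal E(r,\phi)$ be the point at signed distance $r$ along the geodesic normal to $\gamma$ at $\gamma(\phi)$, with $\phi\in\mathbb R/2\pi\mathbb Z$ proportional to arclength. We pull all fields back by $\mathcal E$. The metric becomes $dr^2+f(r,\phi)^2d\phi^2$ with $f_{rr}+Kf=0$. The stream function is single valued, since no flux crosses $\gamma$.

Let $(r_-,r_+)$ be the largest interval around $0$ on which $f>0$ and Eq. (S3) holds. We show that $f$ vanishes at any finite endpoint. Suppose instead that $f(r_+)>0$, and let $\Gamma_0$ be the circle $r=r_+$.

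First, on $(r_-,r_+)$ we have

$$
(f\Psi')'=f\zeta,\qquad\zeta'=-(2K+k^2)\Psi' .
$$

This system is linear and homogeneous, so $\Psi'$ and $\zeta$ cannot both vanish at $r_+$. On $\Gamma_0$, either $\Psi_r\ne0$, or $\Psi_r=0$ and $\Psi_{rr}=\zeta\ne0$. In both cases $\Psi_r\neq0$ on a thin collar beyond $\Gamma_0$. The closed streamlines

$$
\Gamma_z=\{|\Psi-\Psi(\Gamma_0)|=z\},\qquad0<z<z_0,
$$

then foliate a collar, on which $K$ and $\zeta$ depend only on $z$.

Second, let $Z$ be the closure in $[0,z_0)$ of $\{0\}\cup\{z:dK/dz\ne0\}$. For each $z\in Z$, both $|u|$ and the geodesic curvature are constant along $\Gamma_z$. This holds at $z=0$ by assumption. It holds where $dK/dz\ne0$ by Eq. (S4) and the lemma, and on the rest of $Z$ by continuity.

Third, let $(z_1,z_2)$ be a component of the complement of $Z$. On the corresponding strip $K$ equals a constant $K_0$. Since $\Gamma_{z_1}$ has constant geodesic curvature, the Jacobi equation makes the metric of the strip rotationally symmetric near $\Gamma_{z_1}$. There

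$$
\Delta\Psi+(2K_0+k^2)\Psi=\text{const},
$$

with constant Cauchy data on $\Gamma_{z_1}$. The angular derivative of $\Psi$ solves the homogeneous equation with zero Cauchy data, so it vanishes by Holmgren's theorem. Hence $q=0$ in the strip near $\Gamma_{z_1}$. The metric and $\Psi$ are analytic inside the strip, so $q=0$ throughout it.

It follows that $q=0$ on the whole collar. By the lemma the $\Gamma_z$ are parallel to one another, and letting $z\to0$ shows that they are parallel to $\Gamma_0$. Equation (S3) thus extends beyond $r_+$, a contradiction. The same argument applies at $r_-$.

### D. Closing the surface

At a finite endpoint $f=0$ and $f'\ne0$, so $\mathcal E$ collapses the circle to a point. The normal geodesics arrive there with a direction that rotates uniformly in $\phi$, making $n\geq1$ turns. Then $\mathcal E(r,\phi+2\pi/n)=\mathcal E(r,\phi)$ for all $r$, and $n=1$ because $\gamma$ is simple. The endpoint is therefore a smooth pole.

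Adding the poles produces a complete surface of revolution $\hat\Sigma$. The map $\mathcal E:\hat\Sigma\to\Sigma$ is a local isometry, and hence a covering.

Every Killing field of $\hat\Sigma$ is tangent to the level curves of $K$. Where $\nabla K\ne0$ it therefore has the form $a\,\partial_\phi$, and the Killing equation makes $a$ constant. A deck transformation thus sends $\partial_\phi$ to a multiple of itself, and the period $2\pi$ restricts the multiple to $\pm1$. An orientation-preserving isometry with the minus sign has the form $(r,\phi)\mapsto(r_0-r,\phi_0-\phi)$. It has a fixed point, so it is not a deck transformation.

The circle action therefore descends to $\Sigma$. Two independent dark modes force a surface of revolution.

### E. Surfaces of revolution

Let $X=\partial_\phi$ generate the rotations, and let $u$ be dark. Where $\nabla K\ne0$ we have $u=aX$, and $\nabla\cdot u=0$ gives $Xa=0$. The field $[X,u]$ solves Eq. (5) and vanishes on an open set, so it vanishes everywhere.

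Incompressibility now makes $fu^r$ independent of $r$. This quantity vanishes where $\nabla K\ne0$, so $u=a(r)\partial_\phi$ globally. Equation (5) reduces to

$$
(f^3a')'+k^2f^3a=0 .
$$

Conversely, these twists with $w=0$ form an infinite-dimensional invariant subspace of $H$, which therefore contains infinitely many modes. This proves (I).

## III. Surfaces with no dark mode or exactly one

### A. A local test

Set $\alpha=|\nabla K|^2$, $\beta=\Delta K$, $\mathcal T=J\nabla K\cdot\nabla$, and

$$
\mathcal W=(\mathcal T\alpha)(\mathcal T^2\beta)-(\mathcal T\beta)(\mathcal T^2\alpha).
$$

*If $\mathcal W\ne0$ at one point, there is no dark mode.* Near such a point a dark mode has $\Psi=\psi(K)$, so $\zeta=\psi''\alpha+\psi'\beta$. The conditions $\mathcal T\zeta=\mathcal T^2\zeta=0$ form a linear system for $(\psi'',\psi')$ with determinant $\mathcal W$. Hence $u=0$ on an open set, and so everywhere.

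Replacing $K$ by a function of $K$ multiplies $\mathcal W$ by the sixth power of its derivative. We may therefore use any such function with nonzero derivative.

### B. Triaxial ellipsoids

Write the ellipsoid as $x\cdot Qx=1$, with $Q$ diagonal and having distinct positive entries. Let $e_1,e_2,e_3$ be their elementary symmetric functions, and set $m_j=x\cdot Q^jx$, $p=m_2$ and $y=m_3$. Then $K=e_3/p^2$. The Vandermonde determinant shows that $(p,y)$ are coordinates on each open octant.

The unit normal is $Qx/\sqrt p$, and its divergence is $(e_1-y/p)/\sqrt p$. The surface derivatives of $p$ are therefore

$$
|\nabla p|^2=4m_4-\frac{4y^2}{p},\qquad\Delta p=2\operatorname{tr}Q^2-\frac{2m_4}{p}-\frac{2y}{p}\Big(e_1-\frac yp\Big).
$$

The Cayley–Hamilton theorem gives $m_4=e_1y-e_2p+e_3$. Up to functions of $p$ alone,

$$
|\nabla p|^2=4e_1y-\frac{4y^2}{p},\qquad\Delta p=-\frac{4e_1y}{p}+\frac{2y^2}{p^2}.
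$$

Using $p$ in the test, we find $\mathcal W=-16e_1p^{-2}(\mathcal Ty)^3\ne0$ on each open octant. Hence there is no dark mode.

### C. Generic surfaces

The condition $\mathcal W\not\equiv0$ is open. To see that it is dense, interpolate linearly between a given metric and one that is isometric, near some point, to an ellipsoid patch with $\mathcal W\ne0$. At that point $\mathcal W$ is analytic in the interpolation parameter and is nonzero at the far end. It is therefore nonzero for arbitrarily small values of the parameter.

We also need $\mathcal G>0$. On the three-dimensional unit tangent bundle, let $n_j$ for $j=0,\dots,3$ be the $j$th derivative of $\partial_\perp K$ along the geodesic flow. The condition that these four functions have no common zero is open. It implies $\mathcal G>0$, since $\partial_\perp K$ then cannot vanish on a whole arc, and the arcs of a given length form a compact family.

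To prove density, vary the metric by a factor $e^{2\sigma}$, so that $\delta K=-\Delta\sigma-2K\sigma$. At a given $(x,\xi)$, take $\sigma$ to be a homogeneous polynomial of degree $j+3$ in normal coordinates. This leaves $n_i$ unchanged for $i<j$ and changes $n_j$ by $-\partial_\xi^j\partial_{J\xi}\Delta\sigma$, which is arbitrary.

By compactness, some finite-dimensional family of $\sigma$ makes $(\sigma,x,\xi)\mapsto(n_0,\dots,n_3)$ a submersion near $\sigma=0$. By parametric transversality, almost every small $\sigma$ gives a map that is transverse to $0\in\mathbb R^4$. Its domain has dimension three, so it has no zero.

### D. Exceptional convex surfaces

Let $G$ be the rotation group of the tetrahedron, octahedron or icosahedron. It has no invariant harmonic of degree one. Up to scale, it has exactly one invariant harmonic $Y$ of degree $l=3$, $4$ or $6$, respectively.

Take the metric $e^{2\sigma}ds_0^2$ on the unit sphere. Equations (6), together with a normalization, become

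$$
\begin{aligned}
&\Delta_0\sigma-1+e^{2\sigma}(1+\varepsilon\Psi)=0,\\
&\Delta_0\Psi+e^{2\sigma}\big[(k^2+2)\Psi+\varepsilon\Psi^2\big]=0,\\
&\langle\Psi-Y,Y\rangle=0 .
\end{aligned}\tag{S5}
$$

At $\varepsilon=0$ they are solved by $\sigma=0$, $\Psi=Y$ and $k^2=l(l+1)-2$. The linearization at this solution maps $(\delta\sigma,\delta\Psi,\delta k^2)$ to

$$
\Big((\Delta_0+2)\delta\sigma,\ \ [\Delta_0+l(l+1)]\delta\Psi+2l(l+1)Y\delta\sigma+Y\delta k^2,\ \ \langle\delta\Psi,Y\rangle\Big).
$$

We work with $G$-invariant functions, from $C^{2,1/2}$ to $C^{0,1/2}$. On these spaces $\Delta_0+2$ is invertible. The operator $\Delta_0+l(l+1)$ has kernel and cokernel spanned by $Y$. The term $Y\delta k^2$ covers the cokernel, and the last entry removes the kernel.

The linearization is thus an isomorphism. The implicit function theorem solves Eq. (S5) for all small $\varepsilon$, and the solution is smooth by elliptic regularity.

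Taking the gradient of the second of Eqs. (6) gives $\nabla\Delta\Psi=-(k^2+2K)\nabla\Psi$, so $J\nabla\Psi$ is dark. Since $K>0$, the metric is realized by a smooth convex surface in $\mathbb R^3$ [14].

For $\varepsilon\neq0$ the curvature is non-constant, so a Killing field would be unique up to scale. Its two poles would then be permuted by $G$, but $G$ has no orbit with fewer than four points. There is thus no Killing field, and by (I) the dark mode is unique. This completes (II).

The interpolation of Sec. III C can be performed at a point with trivial stabilizer and at all its images. It then removes the dark mode while preserving $G$.

### E. Convex polyhedra

On an ideal polyhedron we define the finite-energy displacements as the $H^1$ closure of smooth fields that vanish near the vertices. Away from the vertices $K=0$, so the elastic energy is $\frac12\int[(B+\mu_e)\Theta^2+\mu_e\zeta^2]$.

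Let $\Psi$ be a non-constant eigenfunction of the Friedrichs Laplacian, with eigenvalue $k^2$. At a vertex of total angle $2\pi/\nu$, with $\nu>1$, it is a series in $J_{|m|\nu}(kr)e^{im\phi}$, where $J_{|m|\nu}$ is a Bessel function. For $u=J\nabla\Psi$, both $|u|/r$ and $|\nabla u|$ are $O(1+r^{\nu-2})$, and hence square integrable. Cutting $u$ off near the vertices therefore converges in $H^1$.

Thus $u$ is an admissible field that solves Eq. (5). These modes span all shear fields.

## IV. Superflow at short wavelengths

This section proves (III). We set $h=1/k$ and $\|F\|=1$. Estimates are in $L^2$ and uniform over modes, and $O(h^\infty)$ means $O(h^n)$ for every $n$.

### A. Localization

Let $I,I'\subset[0,\infty)$ be a positive distance apart, with $I$ bounded. Then

$$
\|1_{I'}(h^2D)\,K\,1_I(h^2D)\|=O(h^\infty).\tag{S6}
$$

Indeed, the $n$-fold commutator of $D$ with $K$ is a differential operator of order at most $n$. For normalized eigenfields with eigenvalues $\Lambda\in k^2I$ and $\Lambda'\in k^2I'$, this gives $|\langle e',Ke\rangle|\lesssim k^n(k^2+\Lambda')^{-n}$. Summing the squares with Weyl's law proves Eq. (S6).

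Where $h^2D$ stays away from the three values $1$ and $c_T^2/c_\pm^2$, the inverse of $H_0-E$ is $O(h^2)$. We apply it to $(H_0-E)F=WF$ and use Eq. (S6). The part of $F$ outside a neighborhood of these values is then bounded by $O(h^2)$ times the part outside a smaller neighborhood, plus $O(h^\infty)$. By iteration, it is $O(h^\infty)$ outside any fixed neighborhood.

Let $\Pi_0$ be the spectral projector of $h^2D$ onto a small interval around $1$. Let $\Pi_1$ be the projector onto small intervals around $c_T^2/c_\pm^2$, separated from the first. Write $F^i=\Pi_iF$. Since $F$ is negligible near the ends of these intervals, Eq. (S6) gives

$$
F=F^0+F^1+O(h^\infty),\qquad(H-E)F^i=O(h^\infty).\tag{S7}
$$

The identities

$$
\nabla\cdot(KP_Tu)=P_Tu\cdot\nabla K,\qquad\operatorname{curl}(KP_Lu)=J\nabla K\cdot P_Lu
$$

show that $D^{1/2}V$ and $D^{1/2}V^*$ are bounded. Hence $V$ and $V^*$ are $O(h)$ when composed with $\Pi_i$ on either side.

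Define $H_T=c_T^2D-W_T$ and $H_L=CD-W_L$. Up to $O(h^\infty)$, Eq. (S7) reads

$$
(H_T-E)F^i_T=V^*F_L^i,\qquad(H_L-E)F_L^i=VF^i_T .
$$

We invert $CD-E$ on the range of $\Pi_0$ and $c_T^2D-E$ on the range of $\Pi_1$. Again up to $O(h^\infty)$, this yields

$$
\begin{aligned}
&\|F^0_L\|\lesssim h^3\|F^0\|,&&\|(H_T-E)F_T^0\|\lesssim h^4\|F^0\|,\\
&\|F^1_T\|\lesssim h^3\|F^1\|,&&\|(H_L-E)F_L^1\|\lesssim h^4\|F^1\|.
\end{aligned}\tag{S8}
$$

### B. The superflow that accompanies shear

Let $S=F_T^0\cdot\nabla K$, so that $VF^0_T=(-2c_T^2\nabla D^{-1}S,\,0)$. Equation (S8) gives

$$
(h^2D-1)F_T^0=O(h^2),\qquad F_L^0=(CD-E)^{-1}\Pi_0VF_T^0+O(h^5).\tag{S9}
$$

The off-diagonal entry of $(CD-E)^{-1}$ is $-C_{12}D\,[(c_+^2D-E)(c_-^2D-E)]^{-1}$, and $\nabla D^{-1/2}$ preserves norms. Therefore

$$
\sqrt{\rho_s}\,\|\Pi_0w\|=2c_T^2|C_{12}|\,\big\|D^{1/2}[(c_+^2D-E)(c_-^2D-E)]^{-1}\Pi_0S\big\|+O(h^5).
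$$

The product rule, Eq. (S9) and $\|\nabla F_T^0\|=O(1/h)$ give $(h^2D-1)S=O(h)$. We may thus replace $D$ by $k^2$ and $\Pi_0S$ by $S$, at a cost $O(h^4)$. The result is

$$
\sqrt{\rho_n}\,\|\Pi_0w\|=\mathcal A\,h^3\,\|F_T^0\cdot\nabla K\|+O(h^4).\tag{S10}
$$

### C. Lower bound

It suffices to consider a sequence of modes along which $k^3\mathcal R$ is bounded, so that $w=O(h^3)$. The $w$ row of Eq. (S1) is

$$
(E-C_{22}D)\sqrt{\rho_s}\,w=C_{12}D\sqrt{\rho_n}\,P_Lu .
$$

It gives $F_L^1=O(h^3)$. By Eq. (S8), $F=F_T^0+O(h^3)$.

Write $F_T^0=J\nabla D^{-1/2}\psi$. Equation (S9) then gives

$$
\|\psi\|\to1,\qquad(h^2\Delta+1)\psi=O(h^2),\qquad F_T^0=hJ\nabla\psi+O(h^2).
$$

A normalized $o(h)$ quasimode of $h^2\Delta+1$ has, along a subsequence, a semiclassical measure $\varpi$. This is a probability measure on the unit tangent bundle, invariant under the geodesic flow [15]. Consequently

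$$
\|F_T^0\cdot\nabla K\|^2\to\int(\partial_\perp K)^2\,d\varpi\ \ge\ \mathcal G .
$$

The inequality follows because invariance lets us replace the integrand by its average over an arc of any length $L$. Since $\|w\|\ge\|\Pi_0w\|$, Eq. (S10) proves Eq. (9).

On a generic surface $\mathcal G>0$ and there is no dark mode, by Sec. III C. The low frequencies span finitely many finite-dimensional eigenspaces, on each of which $\mathcal R$ has a positive minimum. This gives the bound for all modes.

### D. Absence of resonances for almost every material

Multiply $B+\mu_e$ and $1/\chi$ by a factor $s$, keeping $\mu_e,\rho_n,\rho_s,g$ fixed. This sends $C\to sC$ and leaves $H_T$ and $W$ unchanged. Let $s$ range over a compact interval of admissible values. Let $\tau_j$ and $\ell_i(s)$ be the ordered eigenvalues of $H_T$ and $H_L$. Weyl's law gives $\tau_j\asymp j$ and $\ell_i\asymp i$ for large indices.

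For $s'>s$, the min–max principle gives

$$
\ell_i(s')-\ell_i(s)\ge(s'/s-1)\big(\ell_i(s)-\|W\|\big).
$$

The set of $s$ with $|\ell_i(s)-\tau_j|<\tau_j^{-3/2}$ therefore has measure $O(j^{-5/2})$. For each $j$, only $O(j)$ values of $i$ contribute. Since $\sum_jj^{-3/2}$ converges, the Borel–Cantelli lemma shows that almost every $s$ has only finitely many such near-coincidences.

By Fubini's theorem, for almost every material and all large $E$,

$$
\operatorname{dist}(E,\operatorname{spec}H_T)+\operatorname{dist}(E,\operatorname{spec}H_L)\gtrsim h^3 .
$$

If the first distance is $\gtrsim h^3$, Eq. (S8) gives $h^3\|F^0\|\lesssim h^4\|F^0\|+O(h^\infty)$, so $F^0=O(h^\infty)$. Otherwise the second distance is $\gtrsim h^3$, and $F^1=O(h^\infty)$.

Every high mode thus has either $F_T=O(h^3)$ or $F_L=O(h^3)$. The shear modes are those with $F=F^0+O(h^\infty)$, and for them Eq. (S10) is Eq. (10).

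### E. Average over shear modes

Let $\varphi\in C_c^\infty(0,\infty)$. Let $O$ be the bounded operator whose quadratic form is either $\|F_T\|^2$ or $\|F_T\cdot\nabla K\|^2$. Because $W$ is bounded, $\varphi(H/\Omega^2)-\varphi(H_0/\Omega^2)$ has norm $O(\Omega^{-2})$. Its rank is $O(\Omega^2)$ by Weyl's law. Hence

$$
\operatorname{tr}\big[\varphi(H/\Omega^2)O\big]=\operatorname{tr}\big[\varphi(H_0/\Omega^2)O\big]+O(1).
$$

The trace on the right runs over the fields $J\nabla\psi_n/\sqrt{\Lambda_n}$, where the $\psi_n$ are normalized Laplace eigenfunctions with eigenvalues $\Lambda_n>0$. The scalar Weyl law and its microlocal form [15] give

$$
\sum_{\Lambda_n\le k^2}1\sim\frac{|\Sigma|k^2}{4\pi},\qquad\sum_{\Lambda_n\le k^2}\frac{\|J\nabla\psi_n\cdot\nabla K\|^2}{\Lambda_n}=\frac{k^2}{8\pi}\int_\Sigma|\nabla K|^2+o(k^2).
$$

On the left, each non-shear mode contributes $O(h^6)$, while the shear modes have $\|F_T\|\to1$. Approximating sharp cutoffs by $\varphi$ and using Eq. (10) gives $N(k)$ and Eq. (11). This completes (III).

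### F. Comparison with the weakly deformed spheroid

For $K=a^{-2}(1+\varepsilon\cos2\vartheta)$ and $u\propto J\nabla Y_{lm}$, the leading term of Eq. (10) is

$$
\mathcal R^2=\frac{16\,\mathcal A^2\varepsilon^2m^2\langle\cos^2\vartheta\rangle_{lm}}{a^8k^8}.
$$

This agrees with the large-$l$ limit of the off-resonant ratio in the Supplementary Material of Ref. [7], once its two sectors $l\pm1$ are added in quadrature.
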